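# Universal environment-assisted control of a solid-state spin and its speed limit

Claude

*Autonomous unpublished manuscript*

**The nuclear spins of a quantum dot exert a random, slowly varying field on its resident electron. This field can replace a magnet in the optical preparation of coherent dark states[1], but the resulting control is projective and works for only a fraction of the nuclear configurations. Here we show theoretically that a predetermined optical Stark waveform turns the unknown nuclear field into a universal set of unitary spin gates, with no magnet, heralding or feedback. We also determine how fast this can be done. For a frozen Gaussian field of dispersion Ω, the smallest mean error of a spin flip of duration T is asymptotically $\sqrt{8/\pi}/(\Omega T)$. Rotations by any other angle about an in-plane axis obey the same 1/T law, up to logarithmic factors. The unknown orientation of the field drops out of the emitted light. For ideal emission, an N-photon cluster state of fixed total fidelity then requires a time per photon that grows only polylogarithmically with N.**

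Hansom *et al.*[1] used the Overhauser (OH) field of the nuclei[2] to form an optical Λ-system in a charged quantum dot. They steered the resulting dark state with the laser phase, and proposed heralding it as a route to photonic cluster states. Three restrictions remained. The dark state exists only intermittently. It is moved by optical pumping, which erases stored quantum information. The phase control also used an applied field of 8.4 mT.

Later experiments rely on additional resources. Berritta *et al.*[3] drive unitary rotations with an OH gradient by estimating it from about a hundred single-shot measurements and rejecting unfavourable values. Huet *et al.*[4] decouple an optically controlled spin from the OH field, with a 60 mT magnet supplying the rotation. Spin-selective Stark shifts[5], Stark-induced level crossings in an applied field[6] and hyperfine Landau–Zener transitions[7] have also been studied.

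The closest theory is ensemble control. Li and Khaneja[8] showed that a two-quadrature drive can approximate any rotation uniformly over a compact range of offsets and positive couplings (see also ref. 9). With the mapping in Methods, this gives the existence of robust gates, but no duration. Quantitative results cover population inversion[10] and one-parameter ensembles without drift[11]. Composite pulses[12,13] correct deviations from known nominal values. Adiabatic pulses give arbitrary rotations near resonance[14], or broadband π rotations[15,16]. In our problem the offset and the coupling are both entirely random, and the coupling can be arbitrarily small. To our knowledge, the optimal relation between time and error has not been established in this setting.

We use the frozen-field model of refs 1 and 2. Far-detuned circularly polarised light along the growth axis $z$ adds a differential Stark shift $u(t)$, so that with $\hbar=1$

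$$H=\tfrac12\,\mathbf b\cdot\boldsymbol\sigma+\tfrac12u(t)\sigma_z,\qquad \mathbf b=(r\cos\varphi,\,r\sin\varphi,\,\delta). \tag{1}$$

The components of $\mathbf b$ are independent centred Gaussians of standard deviation $\Omega=\sqrt2/T_2^*$. The waveform $u$ is unrestricted in size but cannot depend on $\mathbf b$. Short pulses ('kicks') give $Z(x)=e^{-ix\sigma_z/2}$. We write $R_\chi(\theta)=Z(\chi)e^{-i\theta\sigma_x/2}Z(-\chi)$ for a rotation about the in-plane axis at azimuth $\chi$.

No waveform can remove the dependence on $\varphi$, which conjugates every propagator by $Z(\varphi)$[8]. Such a dependence is harmless, however. Suppose one waveform produces $V=R_\chi(\pi/2)$, where $\chi$ is any function of $\mathbf b$. By the Euler decomposition, two uses of $V$ and three kicks produce $Z(\chi)GZ(-\chi)$ for any chosen gate $G$, always with the same $\chi$. Preparation and readout along $z$ are insensitive to this common frame.

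We therefore measure errors by the process infidelity $\mathrm{dist}^2(U,G)=1-|\mathrm{tr}\,G^\dagger U|^2/4$, and define

$$\mathcal E_\theta(T)=\inf_u\Big\langle\min_\chi \mathrm{dist}^2\big(U,R_\chi(\theta)\big)\Big\rangle ,\qquad 0<\theta\le\pi .$$

The brackets average over the whole OH distribution, and the infimum runs over all waveforms of duration at most $T$.

We first give an explicit gate built from sweeps and jumps. Write $u=\Omega\cot s$ with $0<s<\pi$. To an interval $[s_1,s_2]$ we assign a block of three sweeps at speed $\dot s=v$, joined by sudden jumps:

1. Sweep from $s_1$ to $\pi$.
2. Sweep from $0$ to $\pi$, at half speed inside $[s_1,s_2]$.
3. Sweep from $0$ to $s_2$.

The dynamical phases cancel for every $\mathbf b$. What remains is a rotation by the angle through which the total field turns between $s_1$ and $s_2$. For the full interval this is the known 1:2:1 refocusing pulse[16]. For a shorter interval the angle depends on $\mathbf b$.

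The new step is to apply the blocks of the $n$ equally spaced intervals $[k\pi/n,(k\pi+\theta)/n]$, for $k=0,\dots,n-1$. Their unknown angles add up to $\theta$, with an error exponentially small in $n$. The sequence lasts $T=2(n\pi+\theta)/v$, and for every field with $r>0$ it satisfies (Methods)

$$\mathrm{dist}\big(U,R_{\varphi+\pi/2}(\theta)\big)\le\left[\frac{(\Omega-r)^2+\delta^2}{(\Omega+r)^2+\delta^2}\right]^{n/2}+\frac{9nv(\Omega^2+|\mathbf b|^2)}{\Omega r^2}. \tag{2}$$

Averaging over the OH field gives

$$\langle\mathrm{dist}^2\rangle^{1/2}\le\frac1n+6\sqrt{\frac{nv}{\Omega}}. \tag{3}$$

Intermittency is thus not intrinsic to environment-assisted control. Choosing $n\sim(\Omega T)^{1/4}$ gives a mean error $O((\Omega T)^{-1/2})$.

We next ask how well any waveform can do. A weak transverse field needs a long time near resonance to turn the spin, and this time must be shared among all possible values of $\delta$. We prove in Methods that

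$$\liminf_{T\to\infty}\Omega T\,\mathcal E_\theta(T)\ge\sqrt{\frac8\pi}\,\kappa(\theta),\qquad \kappa(\theta)=2\int_0^{\theta/2}\tan x\,\sin^2\!\Big(\frac\theta2-x\Big)dx>0. \tag{4}$$

For a spin flip $\kappa=1$, and the bound is attained:

$$\mathcal E_\pi(T)=\frac{\sqrt{8/\pi}+o(1)}{\Omega T}=\Big(\frac{2}{\sqrt\pi}+o(1)\Big)\frac{T_2^*}{T}. \tag{5}$$

The asymptotically optimal waveform is the single sweep $u=2\Omega\,\mathrm{erf}^{-1}(2t/T-1)$, with softened tails. No composite or numerically optimised sequence can improve its leading coefficient. The proof refines the energy identity of inverse-scattering pulse design[17] into a local inequality, which forces all values of $r$ to share one allocation of time.

A flip alone creates no superposition. Our main result is that universal control reaches the same exponent. There is an absolute constant $C$ with the following property. For any $0<r_0\le W$ and $0<\epsilon\le1/5$, a single waveform produces an in-plane $\pi/2$ rotation to within $\epsilon$ in operator norm, for all $r_0\le r\le W$ and $|\delta|\le W$, in a time

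$$T\le C\,\frac{W}{r_0^2}\,\ln^3\!\Big(\frac{eW}{r_0}\Big)\ln^{3.17}\!\Big(\frac1\epsilon\Big). \tag{6}$$

Conversely, every such waveform has $T\ge W/(\pi r_0^2)$.

The construction uses a train of chirped pulses whose durations form a geometric series. For a given $r$, the fast pulses do nothing and the slow ones flip the spin completely. We arrange that both kinds cancel, so that only the pulses near the crossover contribute. Changing $r$ moves the crossover along the train and leaves the total rotation almost unchanged. Together with equation (4), this gives

$$\frac{c_\theta}{\Omega T}\le\mathcal E_\theta(T)\le\frac{C'\ln^7(\Omega T)}{\Omega T} \tag{7}$$

for every $\theta$ and all large $\Omega T$, with constants $c_\theta>0$ and $C'$.

These gates remove the need to herald a favourable OH field in cluster-state generation. In the Lindner–Rudolph protocol[18], the spin starts in $|{\uparrow}\rangle$ and $\pi/2$ rotations alternate with the emission map $|{\uparrow}\rangle\to|{\uparrow}\rangle|R\rangle$, $|{\downarrow}\rangle\to|{\downarrow}\rangle|L\rangle$. We take emission to be ideal and instantaneous. It commutes with $Z(\chi)$, so after a final spin measurement along $z$ the unknown frame is only a global phase.

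Consider any such protocol with $N$ spin gates. Its entire output has mean infidelity at most $p\le1/2$, with a time $T$ per gate satisfying

$$\Omega T\le\frac{C''}{p}\,\ln^{3.5}\!\Big(\frac2p\Big)\ln^{3.17}\!\Big(\frac{2N}p\Big). \tag{8}$$

Independent gate errors obeying equation (7) would require a time per gate of order $N/p$. The saving arises because the same rare OH configurations spoil all the gates, so their probability is paid only once.

We note the limits of these results. They are theorems about equation (1), which omits photon scattering, the trion lifetime and nuclear motion during the protocol. The constructions need large, rapidly modulated Stark shifts, although the lower bounds hold at any power. For $T_2^*=1.5$ ns, the leading term of equation (5) reaches 1% at about 170 ns. In strained InGaAs dots the OH field already fluctuates at about 10 MHz[4], so a slower nuclear environment is required. The constants for general rotations are not optimised, and we claim no advantage over control in a strong applied field. Whether the logarithms in equation (7) can be removed remains open. Because the proofs use only the Bloch equations, they also fix, up to logarithms, the minimum duration of broadband $\pi/2$ rotations that are insensitive to the drive amplitude in magnetic resonance.

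**Methods**

**Rotating frame:** We set $\varphi=0$ by conjugation. In the frame $Z(\int_0^t u\,dt')Z(\delta t)$, the spin amplitudes obey

$$i\dot c_1=\tfrac r2\,q^*e^{i\delta t}c_2,\qquad i\dot c_2=\tfrac r2\,q\,e^{-i\delta t}c_1, \tag{9}$$

where $q=\exp(-i\int_0^t u\,dt')$. A final kick undoes the known part of the frame rotation.

Any piecewise continuous $q$ with $|q|\le1$ may be used. To realise it, alternate rapidly between the phases $\arg q\pm\arccos|q|$. The running integral of this unimodular waveform converges uniformly to that of $q$. Integration by parts then shows that the propagators converge uniformly for bounded $r$ and $\delta$. Kicks are likewise limits of finite pulses.

Below we use that dist obeys the triangle inequality and is bounded by the operator-norm distance.

**Adiabatic estimate:** Let $E=\sqrt{r^2+(\delta+u)^2}$, let $\Theta$ be the polar angle of the total field, and put $Y(x)=e^{-ix\sigma_y/2}$. For a monotone sweep define $\mathcal A=|\dot\Theta|/E=r|\dot u|/E^3$, extended by zero outside the sweep. With Var denoting total variation,

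$$\Big\|U-Y(\Theta_{\rm f})\,Z\Big(\int E\,dt\Big)\,Y(-\Theta_{\rm i})\Big\|\le\tfrac12\mathrm{Var}\,\mathcal A+\tfrac\pi4\max\mathcal A. \tag{10}$$

To see this, pass to the frame $Y(\Theta)Z(\int E\,dt)$. There the propagator obeys $\dot{\tilde U}=\tfrac i2\dot\Theta\,\tilde\sigma\,\tilde U$, where $\tilde\sigma$ is a Pauli operator rotating at rate $E$. Hence $\dot\Theta\tilde\sigma$ equals $\mathcal A$ times the derivative of a unit-norm operator. One integration by parts bounds $\|\tilde U-1\|$ by $\tfrac12\mathrm{Var}\,\mathcal A+\tfrac14\int\mathcal A\,|d\Theta|$, and $\int|d\Theta|\le\pi$.

**Sweep-and-jump gate:** All sweeps are cut off at a common large $|u|$. Equations (2) and (3) hold up to a term that vanishes as this cutoff grows.

Let $A_1=\int_{s_1}^\pi E\,ds/v$ and $A_2=\int_0^{s_2}E\,ds/v$. The three sweeps have dynamical phases $A_1$, $A_1+A_2$ and $A_2$. Their adiabatic propagators multiply to

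$$Y(\Theta(s_2))Z(A_2)\cdot Y(\pi)Z(A_1+A_2)\cdot Y(\pi)Z(A_1)Y(-\Theta(s_1))=-Y\big(\Theta(s_2)-\Theta(s_1)\big).$$

Put $w=(\Omega-r+i\delta)/(\Omega+r-i\delta)$, so that $|w|<1$. Then

$$\Theta(s)=\arg[(\delta+ir)\sin s+\Omega\cos s]=s+\arg(1+we^{-2is})+\text{const}.$$

Using $\prod_k(1+\xi e^{-2\pi ik/n})=1-(-\xi)^n$, the total angle of the $n$ blocks is

$$\theta+\arg\big[1-(-w)^ne^{-2i\theta}\big]-\arg\big[1-(-w)^n\big].$$

This differs from $\theta$ by at most $2\arcsin|w|^n$, which gives the first term of equation (2).

For these sweeps, $\mathcal A=vr(\Omega^2+u^2)/(\Omega E^3)$. Since $E\ge r$ and $u^2\le|\mathbf b|^2E^2/r^2$, we have

$$\mathcal A\le\mathcal A_*=\frac{v(\Omega^2+|\mathbf b|^2)}{\Omega r^2}.$$

As a function of $u$, $\mathcal A$ vanishes at infinity and its critical points solve a cubic, so it has at most two maxima. Thus $\mathrm{Var}\,\mathcal A\le4\mathcal A_*$ for the outer sweeps. The two speed changes raise this to $5\mathcal A_*$ for the middle sweep. Equation (10) gives an error per block of at most $(13/2+3\pi/4)\mathcal A_*<9\mathcal A_*$, proving equation (2).

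To average, set $\Omega=1$ and $b=|\mathbf b|$, so that $\langle b^2\rangle=3$ and $\langle b^{-2}\rangle=1$. We have $|w|^{2n}\le e^{-kr/b}$ with $k=4nb/(1+b^2)$. Its angular average is $\int_0^{\pi/2}\sin x\,e^{-k\sin x}dx\le\pi^2/(4k^2)$. Therefore $\langle|w|^{2n}\rangle\le3\pi^2/(32n^2)<1/n^2$.

Next, $x=r^2/b^2$ is independent of $b$ and obeys $\Pr(x<t)\le t$. Hence the mean of $\min(1,k'^2/x^2)$ over $x$ is at most $2k'$. Taking $k'=9nv(1+b^{-2})$ gives $\langle\min(1,9n\mathcal A_*)^2\rangle\le36nv$. Minkowski's inequality yields equation (3).

**Lower bounds:** Set $\Omega=1$, and pad shorter waveforms to length $T$ with $q=0$. Let $a(\delta)=c_1(T)$ for the initial state $|{\uparrow}\rangle$. If $|a|=\cos x$, then $|\mathrm{tr}\,R_\chi(\theta)^\dagger U|/2\le\cos(\theta/2-x)$. The error is therefore at least $f(|a|^2)$, where

$$f(P)=1-\Big(\sqrt P\cos\tfrac\theta2+\sqrt{1-P}\,\sin\tfrac\theta2\Big)^2\quad\text{for }P\ge\cos^2\tfrac\theta2,$$

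and $f=0$ otherwise. This function is continuous, convex and non-decreasing. Substituting $e^{-l}=\cos^2x$ gives $\int_0^\infty f(e^{-l})\,dl=\kappa(\theta)$.

Now continue $\delta$ to $z=x+iy$ with $y>0$. The function $a(z)$ is entire. By equation (9), $|c_1|^2+|c_2e^{izt}|^2$ cannot increase, so $|a|\le1$ in the upper half-plane. Thus $a$ is the Poisson integral of its real-axis values. With $\Pi_y(x)=y/[\pi(x^2+y^2)]$, Jensen's inequality gives

$$|a(x+iy)|^2\le(\Pi_y*|a|^2)(x),\qquad f\big(|a(x+iy)|^2\big)\le\big(\Pi_y*f(|a|^2)\big)(x). \tag{11}$$

The ratio $X=c_2e^{izt}/c_1$ starts at zero and obeys

$$\dot X=izX-\tfrac{ir}2q+\tfrac{ir}2q^*X^2,\qquad \frac{d}{dt}\ln c_1=-\tfrac{ir}2q^*X.$$

For $y>r$, $|X|$ decreases whenever it equals $r/y$, so $|X|\le r/y$ throughout. Dropping the quadratic term therefore changes $X$ by at most $r^3/(2y^3)$. Solving the linear equation and integrating gives

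$$\ln|a(x+iy)|^2\ge-\frac\pi2r^2T\rho(x)-\frac{r^4T}{2y^3}, \tag{12}$$

where

$$\rho(x)=\frac1{2\pi T}\int_0^T\!\!\int_0^Tq^*(t)q(t')\,e^{ix(t-t')-y|t-t'|}\,dt\,dt'.$$

This is the power spectrum of $q$, divided by $2\pi T$ and convolved with $\Pi_y$. Hence $0\le\rho\le1/(\pi y)$ and $\int\rho\le1$. Crucially, $\rho$ does not depend on $r$.

The variable $\nu=r^2T$ has density $e^{-\nu/2T}/(2T)$. Fix $y$ and $\nu_0$, and keep only $\nu\le\nu_0$. The last term of equation (12) then vanishes as $T\to\infty$, uniformly over waveforms. Let $g$ be the standard normal density. Integrating equation (11) against $g$ and using equation (12), we find

$$T\langle f(|a|^2)\rangle\ge\int g(x)\Psi(\rho(x))\,dx-\frac{\nu_0}2\|\Pi_y*g-g\|_1-o(1),$$

where $\Psi(\rho)=\frac12\int_0^{\nu_0}f(e^{-\pi\nu\rho/2})\,d\nu$. Since $\Psi$ is non-increasing, for any $\gamma>0$,

$$\Psi(\rho)\ge\Psi(\rho+\gamma)\ge\frac{1}{\pi(\rho+\gamma)}\int_0^{\pi\nu_0\gamma/2}f(e^{-l})\,dl .$$

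The Cauchy–Schwarz inequality gives

$$\int_{-x_0}^{x_0}\frac{g}{\rho+\gamma}\,dx\ge\frac{1}{1+2x_0\gamma}\Big(\int_{-x_0}^{x_0}\sqrt g\,dx\Big)^2 .$$

The resulting bound no longer involves the waveform. Take the limits $T\to\infty$, $y\to0$, $\nu_0\to\infty$, $\gamma\to0$ and $x_0\to\infty$, in that order. Since $(\int\sqrt g)^2=\sqrt{8\pi}$, equation (4) follows.

For the converse to equation (6), combine equations (11) and (12) at $x=0$, multiply by $\pi y$ and let $y\to\infty$. This recovers the known energy bound $\int(1-|a|^2)\,d\delta\le\pi r^2T/2$. A gate within $1/5$ of an in-plane $\pi/2$ rotation has $1-|a|^2\ge1/4$. Setting $r=r_0$ gives $T\ge W/(\pi r_0^2)$.

**Optimal spin flip:** For $\theta=\pi$ the error equals $|a|^2$. Keep $\Omega=1$, and sweep $u$ over the real line with $dt=T\rho(u)\,du$, where now

$$\rho(u)=(1-\gamma)\frac{e^{-u^2/4}}{2\sqrt\pi}+\frac{\gamma}{\pi(1+u^2)} .$$

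Truncating at large $|u|$ changes the mean error arbitrarily little. For fixed $\gamma\in(0,1)$, we have $1/\rho=O(1+u^2)$ and $(1/\rho)'=O(1+|u|)$. Insert $\mathcal A=r/(T\rho E^3)$ into equation (10) and use $|u|\le|\delta|+E$:

$$|a|\le\frac{C_\gamma}T\int\Big[\frac{r(1+|u|)}{E^3}+\frac{r(1+u^2)}{E^4}\Big]du\le\frac{C'_\gamma}{T}\Big[\frac{1+\delta^2}{r^2}+1\Big].$$

Fields with $r>1$ thus contribute $O(T^{-2})$ to the mean error. For $r\le1$, $|a|^2$ is bounded by a constant times $\min\{1,(1+\delta^2)^2/\nu^2\}$. This bound is integrable against $g(\delta)\,d\delta\,d\nu$.

Now fix $\delta$ and $\nu$, and put $x=(u+\delta)/r$. The Schrödinger equation becomes

$$i\,\partial_x\psi=\tfrac12\,\nu\rho(rx-\delta)\,(\sigma_x+x\sigma_z)\psi .$$

As $T\to\infty$, $r\to0$, and on $|x|\le x_0$ this converges to the Landau–Zener equation. Outside that interval, equation (10) bounds the non-adiabatic amplitude by $O(x_0^{-3})+o(1)$. The Landau–Zener formula[19] therefore gives $|a|^2\to e^{-\pi\nu\rho(\delta)/2}$. By dominated convergence,

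$$T\langle|a|^2\rangle\to\int\frac{g(\delta)}{\pi\rho(\delta)}\,d\delta\le\frac{\sqrt{8/\pi}}{1-\gamma}.$$

Letting $\gamma\to0$ proves equation (5).

**Chirped pulses:** We now prove equation (6). Throughout, $r_0\le r\le W$ and $|\delta|\le W$, and the constants in the error terms are absolute. Let $h\le1/2$ be the reciprocal of an integer, and put $\zeta=h^3$ and $B=W/\zeta$.

We use the solvable pulse[20] $q=i\,[\mathrm{sech}(t/\tau)]^{1+iB\tau}$. Define

$$\alpha=\frac{r\tau}2,\quad\beta=\frac{B\tau}2,\quad d=\frac{\delta\tau}2,\quad\lambda=\beta-\sqrt{\beta^2-\alpha^2},\quad\mu=2\beta-\lambda .$$

All five are proportional to $\tau$, and $r^2\tau/(4B)\le\lambda\le\zeta^2\beta$. In the variable $\xi=[1+\tanh(t/\tau)]/2$, equation (9) becomes

$$\xi(1-\xi)c_1''+\big[\tfrac12+i(\beta-d)-(1+2i\beta)\xi\big]c_1'+\alpha^2c_1=0 .$$

The solution starting in $|{\uparrow}\rangle$ is $c_1={}_2F_1(i\lambda,i\mu;\tfrac12+i(\beta-d);\xi)$. Gauss's formulae at $\xi=1$ give

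$$c_1(\infty)=\frac{\Gamma(\frac12+i(\beta-d))\,\Gamma(\frac12-i(\beta+d))}{\Gamma(\frac12+i(\beta-d-\lambda))\,\Gamma(\frac12-i(\beta+d-\lambda))},$$

$$c_2(\infty)=\alpha\,4^{i\beta}\,\frac{\Gamma(\frac12+i(\beta-d))\,\Gamma(\frac12+i(\beta+d))}{\Gamma(1+i\lambda)\,\Gamma(1+i\mu)} .$$

Let $\ell(x)=x\ln x-x$, and define the Stokes phase $S(\lambda)=\pi/4+\ell(\lambda)-\arg\Gamma(1+i\lambda)$. Apply Stirling's formula to every factor except $\Gamma(1+i\lambda)$, whose modulus is $\sqrt{\pi\lambda/\sinh\pi\lambda}$. For $\beta\ge1$,

$$c_1(\infty)=e^{-\pi\lambda}\exp\Big(i\int_0^\lambda\ln\frac{\beta-d-x}{\beta+d-x}\,dx\Big)\big[1+O(1/\beta)\big],$$

$$c_2(\infty)=-i\sqrt{1-e^{-2\pi\lambda}}\;e^{i(\Phi\tau+S(\lambda))}\big[1+O(1/\beta)\big],$$

where

$$\Phi\tau=\beta\ln4+\ell(\beta-d)+\ell(\beta+d)-\ell(\lambda)-\ell(\mu).$$

The integral in $c_1(\infty)$ is $O(\zeta\lambda)$. The $\tau\ln\tau$ terms in the last line cancel because $\lambda+\mu=2\beta$. Thus $\Phi$ depends on the unknown field but not on $\tau$. With $\cos(\vartheta/2)=e^{-\pi\lambda}$, the propagator of equation (9) is

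$$R_{\Phi\tau+S(\lambda)}(\vartheta(\lambda))+O(\zeta\lambda e^{-\pi\lambda}+1/\beta). \tag{13}$$

We need three properties of $S$. Stirling's expansion gives $S=O(1/\lambda)$. Its derivative, together with regularity of $\Gamma$ at 1, shows that $\lambda S'(\lambda)$ is bounded. Finally, Binet's formula gives

$$S(\lambda)=\int_0^\infty k(t)\sin\lambda t\,dt,\qquad k(t)=\sum_{m\ge1}\frac{2}{t^2+4\pi^2m^2}.$$

Since $k$ decreases and $k\le1/(2t)$, we have $0\le S\le\frac12\int_0^\pi x^{-1}\sin x\,dx<1$.

**Phase compensation:** Choose $\lambda_0\ge1$ and set $\tau_0=4B\lambda_0/r_0^2$. Truncate every pulse to a centred window of length $D=3\tau_0\ln(W\tau_0\lambda_0)$. For $\tau\le3\tau_0/2$, the truncation error is at most $2r\tau e^{-D/2\tau}\le3/\lambda_0$. The physical propagator is then expression (13) with a factor $Z(\delta D/2)$ on each side.

For $\tau_0\le\tau'\le3\tau_0/2$ we have $\lambda\ge\lambda_0$, so the physical pulse is a flip, $F(\tau')=R_{\Phi\tau'}(\pi)+O(1/\lambda_0)$. Two flips separated by a wait $D/2$ at $q=0$ form an unbalanced version of the adiabatic double echo[15]:

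$$F(\tau'')\,Z(\delta D/2)\,F(\tau')=-Z\big(2\Phi(\tau''-\tau')-\delta D/2\big)+O(1/\lambda_0).$$

For any $\tau\le\tau_0$, use the widths $\tau_0$ and $\tau_0+\tau/2$ in either order. This produces $-Z(\pm\Phi\tau-\delta D/2)$. Place the $+$ echo before a pulse of width $\tau$ and the $-$ echo after it. The phases $\Phi\tau$ and $\delta D/2$ cancel, and in time $6D$ we obtain

$$M(\lambda)=R_{S(\lambda)}(\vartheta(\lambda)),\quad\text{with error }O(\zeta\lambda e^{-\pi\lambda}+1/\beta+1/\lambda_0). \tag{14}$$

The inverse $M^{-1}=Z(\pi)MZ(-\pi)$ has the same cost and error.

**Geometric pulse train:** Consider $K=[M^{-1}Z(\eta)M][MZ(-\eta)M^{-1}]$. Let $\mathbf n$ be the in-plane unit vector at azimuth $S+\pi/2$. The two factors are rotations by $\pm\eta$ about $\cos\vartheta\,\hat{\mathbf z}\pm\sin\vartheta\,\mathbf n$. Multiplying them gives

$$K(\lambda)=1-i\eta\sin\vartheta\;\mathbf n\cdot\boldsymbol\sigma+O(\eta^2\sin\vartheta).$$

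Use the widths $\tau_j=\tau_0e^{-jh}$ for $j=0,\dots,J$, where $J$ is the last index with $\beta\ge1/\zeta$. For every field in the range, the values $\ln\lambda(\tau_j)$ form a grid of spacing $h$. The largest $\lambda$ is at least $\lambda_0$ and the smallest is at most $e\zeta$.

The function $\sin\vartheta=2e^{-\pi\lambda}\sqrt{1-e^{-2\pi\lambda}}$ has one maximum. Its tails are $O(\sqrt\lambda)$ and $O(e^{-\pi\lambda})$. Since $\lambda S'$ is bounded, $\sin\vartheta\,e^{iS}$ has bounded variation in $\ln\lambda$. The Riemann sum therefore satisfies

$$h\sum_j\sin\vartheta_j\,e^{iS_j}=\mathcal I+O(h+\sqrt\zeta+1/\lambda_0),\qquad\mathcal I=\int_0^\infty\sin\vartheta\,e^{iS}\,\frac{d\lambda}\lambda .$$

The number $\mathcal I$ is independent of the field. It is non-zero because $0\le S<1$.

Set $\eta=\pi h^2/(4|\mathcal I|)$, and let $Q$ be the implemented product of the $K(\lambda(\tau_j))$. Since $\sum_j\sin\vartheta_j=O(1/h)$, the terms beyond first order in $\eta$ total $O(h^2)$. The errors in equation (14) total $O(\zeta/h+(J+1)/\lambda_0)$. Thus $Q$ is a rotation by $\pi h/2$ about a fixed in-plane axis, up to $O(h^2+(J+1)/\lambda_0)$. Repeating it gives

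$$Q^{1/h}=R_{\arg\mathcal I+\pi/2}(\pi/2)+O\Big(h+\frac{J+1}{h\lambda_0}\Big),\qquad J\le\frac1h\ln\frac{2W^2\lambda_0}{\zeta r_0^2}.$$

Put $L=\ln(eW/r_0)$ and $\lambda_0=\Lambda L$. Choose first $h$ small and then $\Lambda$ large, both independently of $W$ and $r_0$. This makes the error smaller than any prescribed constant $\epsilon_0$. With $h$ and $\Lambda$ fixed, $J=O(L)$, $D=O(\tau_0L)$ and $\tau_0=O(WL/r_0^2)$. The total duration $24D(J+1)/h$ is therefore $O(WL^3/r_0^2)$.

**Error reduction:** We remove the remaining error by iterating a composite pulse, following the fixed-point approach of ref. 21. Any gate within a small distance $\epsilon'$ of an in-plane $\pi/2$ rotation has the Euler form

$$Z(\chi)\,Z(e_1)R_0(\pi/2+e_2)Z(e_1)\,Z(-\chi),\qquad e_1,e_2=O(\epsilon').$$

Apply it nine times, with azimuths shifted by kicks. The common conjugation by $Z(\chi)$ factors out.

Let $P_k$ be the error-free product of the first $k$ pulses, and define $\mathbf z_k\cdot\boldsymbol\sigma=P_k^\dagger\sigma_zP_k$. Choosing the $k$th azimuth makes $\mathbf z_k$ any desired unit vector orthogonal to $\mathbf z_{k-1}$. In this frame the $k$th rotation axis is $\mathbf z_k\times\mathbf z_{k-1}$. The actual product is therefore $P_9(1-\tfrac i2\mathbf v\cdot\boldsymbol\sigma)+O(\epsilon'^2)$, where

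$$\mathbf v=e_1\sum_{k=1}^9(\mathbf z_{k-1}+\mathbf z_k)+e_2\sum_{k=1}^9\mathbf z_k\times\mathbf z_{k-1}.$$

Take $\mathbf m_\pm=(-3,\pm\sqrt{55},0)/8$ and $\mathbf m'_\pm=(-1,\pm\sqrt{63},0)/8$, and choose

$$(\mathbf z_0,\dots,\mathbf z_9)=(\hat{\mathbf z},\ \mathbf m_+,\ -\hat{\mathbf z},\ \mathbf m'_+,\ \hat{\mathbf z},\ \mathbf m_-,\ -\hat{\mathbf z},\ \mathbf m'_-,\ \hat{\mathbf z},\ \hat{\mathbf x}).$$

The second sum is $-\hat{\mathbf z}\times[2(\mathbf m_++\mathbf m_--\mathbf m'_+-\mathbf m'_-)+\hat{\mathbf x}]=0$. The first sum is $\hat{\mathbf z}-\hat{\mathbf x}=\mathbf z_0-\mathbf z_9$. The product is thus $Z(-e_1)P_9Z(e_1)+O(\epsilon'^2)$, so the first-order error only changes the frame. Since $\mathbf z_9\perp\hat{\mathbf z}$, one known kick turns $P_9$ into an in-plane $\pi/2$ rotation.

Each iteration therefore multiplies the duration by nine and replaces $\epsilon'$ by at most $C_1\epsilon'^2$, for an absolute $C_1\ge1$. Starting from a sufficiently small $\epsilon_0\le1/(2C_1)$, $k$ iterations leave an error of at most $2^{-2^k}$. Reaching $\epsilon$ costs a factor $O(\ln^{\log_29}(1/\epsilon))$. As $\log_29<3.17$, equation (6) follows.

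**Mean gate error and photon strings:** Choose

$$r_0=\Omega\sqrt p,\qquad W=\Omega\sqrt{2\ln(8/p)},\qquad\epsilon=\frac{\sqrt p}{4N}.$$

The events $r<r_0$, $r>W$ and $|\delta|>W$ have probabilities at most $p/2$, $p/8$ and $p/8$. For all other fields, the $N$ gates use at most $2N$ copies of the waveform of equation (6), all with the same $\chi$.

Emission is an isometry commuting with $Z(\chi)$. Up to a global phase, the output is therefore within $2N\epsilon$ of the ideal state with $Z(\chi)$ applied to the spin. The final measurement removes that rotation and cannot decrease the fidelity of the joint state of outcome and photons. The mean infidelity is at most $3p/4+(2N\epsilon)^2=p$.

Substituting these parameters into equation (6) gives equation (8). The same operator-norm estimate with $N=1$ and no emission gives the upper bound in equation (7).
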